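\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator*{\av}{av}

\title{Triangle Truth Serum Mechanisms: Non-Exchangeable Respondents,
Arbitrary Answers, and Equilibrium Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a mechanism of Bayesian Truth Serum type needs neither
exchangeable respondents nor a finite list of answers. Each of $n\ge3$
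respondents simultaneously reports an answer and a prediction of each peer's
answer. One bounded payment rule, independent of the prior, is strictly
incentive compatible for every stochastically relevant common prior with a
positive density, on arbitrary standard Borel answer spaces. The rule tests
whether predicted probabilities have the same product in both directions
around a triangle of respondents. With an additional bounded term, honesty
yields a strictly higher total payment than every other equilibrium,
asymmetric or mixed, except those that merely recode the answers; for $n=3$
this uses a stronger form of relevance. Three respondents are necessary. With
two exchangeable respondents and answers in an interval, every bounded
incentive compatible rule that is continuous in the predictions leaves every
type indifferent among all answers.
\end{abstract}

\section{Introduction}

The Bayesian truth serum (BTS) of Prelec (2004) pays for answers that nobody
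can verify. It asks each respondent what she thinks, which is her {\it type},
and what she expects others to say. The planner does not need to know the
distribution of types. A mechanism with these inputs is incentive compatible
(IC) when honesty is a Bayesian equilibrium, and strictly IC when every
deviation from it is costly. Following Cvitani\'c, Prelec, Radas and
\v{S}iki\'c (2026), we call it ex-ante non-dominated (END) when no other
equilibrium is an ex-ante Pareto improvement on honesty.

Two assumptions underlie the theory of these mechanisms. Respondents are
exchangeable, so that equal types hold equal beliefs. Answers are discrete, so
that equal types occur. Cvitani\'c et al.\ (2026) make the role of both
precise: in their characterization of smooth two-respondent mechanisms, the
only incentive for an honest answer is a penalty on respondents who give the
same answer and different predictions. This penalty is of no use when a
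radiologist, a pathologist and a surgeon assess a patient on different scales,
or when three engineers each estimate a real-valued cost. For two
non-exchangeable respondents, Prelec (2021) shows that no other rule based on
answers and predictions works for all priors.

We remove both assumptions. The results answer three questions.

{\bf First, do answers and predictions suffice for general priors?}
They do as soon as there are three respondents. Let $a_{il}$ be the
probability, or density, that respondent $i$ assigned to the answer that
respondent $l$ actually gave. Under any common prior, honest reports satisfy
\[
 a_{12}\,a_{23}\,a_{31}=a_{13}\,a_{32}\,a_{21}.
\]
Against honest peers, a respondent can be sure of satisfying this identity
only by submitting the predictions of the type she claims to be. A proper
score asks her for the predictions of the type she is. Combining the two gives
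a bounded, strictly IC and END mechanism (Theorem~\ref{thm:main}). Apart from
positivity of the prior density, we assume only that different types of a
respondent make different predictions. That condition is necessary
(Proposition~\ref{prop:necessary}).

{\bf Second, can honesty pay strictly more than the other equilibria?}
Theorem~\ref{thm:strong} rewards a respondent when her peers disagree about
what she will say. In every equilibrium the expected total payment is at most
the honest one. It is equal only if every answer reveals its author's type and
every prediction is correct. With finitely many answers, this leaves only
permutations of the labels, which no prior-free mechanism can exclude.

{\bf Third, is the third respondent needed?}
She is, even under exchangeability. With two respondents and answers in
$[0,1]$, a bounded IC mechanism that is continuous in the predictions gives no
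incentive at all for an honest answer (Theorem~\ref{thm:two}). Averaging such
mechanisms over pairs does not restore strict IC. With $m$ answers, the cost
of a substantial lie under a pairwise mechanism can be forced down to order
$1/m$. On the same priors, our mechanism keeps it above a constant independent
of $m$ (Theorem~\ref{thm:margin}).

{\bf Literature.}
Miller, Resnick and Zeckhauser (2005) obtain strict IC when the planner knows
the prior. The prior-free mechanisms of Witkowski and Parkes (2012), Radanovic
and Faltings (2013, 2014), Kong and Schoenebeck (2018) and Cvitani\'c et al.\
(2026) work with small populations and symmetric priors. Continuous answers
are treated by Radanovic and Faltings (2014) for sufficiently smooth priors,
by Richardson and Faltings (2024) under conditions on belief updating, and by
Kong et al.\ (2020) and Song et al.\ (2026) in Gaussian models.

The closest result is that of Schoenebeck and Yu (2023). Their prior-free
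mechanisms allow three heterogeneous respondents and make honesty the
best-paid equilibrium up to permutations. As in Zhang and Chen (2014), a
respondent revises her prediction after being told another respondent's
answer. This takes a second round, or a separate prediction for every answer
she might be told, and their payments are logarithmic. Our mechanisms are
bounded, take one round, disclose no answer, and ask for no conditional or
joint prediction.

Several ingredients are known. The triangle identity is a form of Kolmogorov's
(1936) criterion for reversibility, and Rodrigues-Neto (2009) characterizes
common priors by cycle equations of this kind. We know of no earlier use of it
to elicit answers. Pairing a proper score with a consistency penalty is due to
Radanovic and Faltings (2014) and Kong and Schoenebeck (2018). The latter also
cancel the scores across respondents, reward disagreement, and rank equilibria
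by the data processing inequality. Their ranking is exact for symmetric
equilibria and approximate, in large populations, for asymmetric ones.

The model is in Section~\ref{sec:model}. Sections~\ref{sec:main},
\ref{sec:strong} and~\ref{sec:two} take up the three questions in turn, and
the appendix contains the proofs.

\section{Model with non-exchangeable respondents and arbitrary answers}
\label{sec:model}

Respondent $i\in\{1,\dots,n\}$ has a type $T_i$ in a standard Borel space
$X_i$, on which the planner fixes a reference probability measure $\lambda_i$.
If $X_i$ is finite, $\lambda_i$ is uniform. Let $\cP$ be the set of measurable
probability densities $\rho$ with respect to $\bigotimes_i\lambda_i$ that are
everywhere positive, and whose marginals $\pi_i(t)$ and $P_{il}(t,x)$ are
everywhere finite. Type $t$ of respondent $i$ has the belief
\begin{equation}\label{eq:belief}
 p_{il}(x\mid t)=\frac{P_{il}(t,x)}{\pi_i(t)}
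\end{equation}
about the type of respondent $l$. A prior is {\bf stochastically relevant} if,
for every $i$ and all $t\ne t'$ in $X_i$, the distributions
$p_{il}(\cdot\mid t)$ and $p_{il}(\cdot\mid t')$ differ for at least one
$l\ne i$. We denote the set of these priors by $\cP_*\subseteq\cP$. The prior
is common knowledge among the respondents and unknown to the planner.

A {\bf report} of respondent $i$ consists of an {\bf answer} $J_i\in X_i$ and,
for each $l\ne i$, a {\bf prediction} $Z_{il}$, which is a measurable
probability density $X_l\to(0,\infty)$ with respect to $\lambda_l$. The honest
report is $J_i=T_i$, $Z_{il}=p_{il}(\cdot\mid T_i)$. Reports are simultaneous,
and each respondent maximizes the expectation of her payment $F_i$.

To allow mixing, let $\xi_i=(T_i,\omega_i)$, where the $\omega_i$ are uniform
on $[0,1]$ and independent of each other and of the types. A {\bf strategy}
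specifies $J_i$ as a measurable function of $\xi_i$, and $Z_{il}(x)$ as a
measurable function of $(\xi_i,x)$. In a {\bf Bayesian equilibrium}, the
report at almost every $\xi_i$ is a best response given $T_i$.

A mechanism is {\bf IC} on a set of priors if, under each of them, the honest
report of every type is a best response to honest peers. It is
{\bf strictly IC} if there is no other best response, where predictions that
agree $\lambda_l$-almost everywhere are identified. An IC mechanism is
{\bf END} if no equilibrium gives all respondents at least their honest
ex-ante payments and some respondent more.

We write $\av_{k,l}$ for the average over ordered pairs of distinct
respondents other than $i$. The norm $\|\cdot\|_1$ is the total variation norm
of a signed measure, which is the $L^1$ norm for densities.

\begin{remark}
The model includes finite answer sets of different sizes, the countable set of
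all texts, and $\mathbb R^d$, where any $\lambda_i$ equivalent to Lebesgue
measure can be used. We assume no state of nature, no conditional independence
and no sign of correlation.
\end{remark}

\section{A strictly IC and END mechanism}\label{sec:main}

For $a>0$ put $\widehat a=a/(1+a)$. We score a prediction $z$ on $X_l$ by
\begin{equation}\label{eq:score}
 S(z,x)=\widehat z(x)+\int\bigl[\widehat z+\log(1-\widehat z)\bigr]\,d\lambda_l .
\end{equation}
This is a bounded, strictly proper score of Bregman type; see Gneiting and
Raftery (2007) and Lemma~\ref{lem:elementary}. Let $a_{il}=Z_{il}(J_l)$. For
distinct $i,k,l$, define the {\bf triangle discrepancy}
\begin{equation}\label{eq:Gamma}
 \Gamma_{ikl}=
 \frac{a_{ik}a_{kl}a_{li}-a_{il}a_{lk}a_{ki}}
 {(1+a_{ik})(1+a_{kl})(1+a_{li})(1+a_{il})(1+a_{lk})(1+a_{ki})}.
\end{equation}
Its absolute value depends only on the set $\tau=\{i,k,l\}$, and we denote it
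by $|\Gamma_\tau|$.

\begin{theorem}[Triangle truth serum]\label{thm:main}
Let $n\ge3$ and $C\in\mathbb R$. The mechanism
\begin{equation}\label{eq:mechanism}
 \boxed{F_i=C+\av_{k,l}\Bigl[S(Z_{il},J_l)-S(Z_{kl},J_l)-\Gamma_{ikl}^2\Bigr]}
\end{equation}
has payments in $[C-3,C+3]$. It is IC and END on $\cP$, and strictly IC on
$\cP_*$. Every profile of reports satisfies $\sum_iF_i\le nC$, with equality
at every honest profile.
\end{theorem}

Appendix~\ref{app:main} gives the proof. Its idea is that two honest peers,
between them, know how any type of respondent $i$ would have weighed their own
two answers. If $i$ answers $j$, then $\Gamma_{ikl}=0$ is equivalent to
\[
 \frac{Z_{ik}(T_k)}{Z_{il}(T_l)}=\frac{p_{ik}(T_k\mid j)}{p_{il}(T_l\mid j)}.
\]
Respondent $i$ does not know $(T_k,T_l)$, so to avoid the penalty she must
match this ratio at almost every pair. Since densities integrate to one, she
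must then submit the predictions of type $j$.

The mechanism is strict wherever strictness is possible.

\begin{proposition}[Necessity of stochastic relevance]\label{prop:necessary}
Let the answer sets be finite, and consider any mechanism that is IC on $\cP$.
If two types of a respondent have the same honest predictions under
$\rho\in\cP$, then each is indifferent between their two honest reports.
\end{proposition}

\begin{remark}\

(i) Theorem~\ref{thm:main} remains valid if predictions are confined to a set
containing the honest ones. For Gaussian priors, a prediction can be a mean
and a variance. For exchangeable priors we may impose $Z_{il}=Z_i$, so that
each respondent submits one answer and one prediction, as in BTS. Every honest
ex-ante payment is then $C$.

(ii) In the latter case, if $J_i=J_k=j$ and $J_l=x$, the triangle identity
reads $Z_i(j)/Z_i(x)=Z_k(j)/Z_k(x)$. The familiar penalty on matching answers
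thus corresponds to a triangle with two equal vertices.

(iii) A large population can be split into groups of three to five, if
relevance holds within each group. Nobody then makes more than four
predictions.

(iv) Suppose that beliefs do not come from a common prior, but all honest
predictions are pointwise within a factor $e^{\pm\epsilon}$ of those of some
$\rho\in\cP$. Then $|\Gamma_\tau|\le3\epsilon/2$ under honesty, by
Lemma~\ref{lem:elementary}(ii). Hence no deviation gains more than
$9\epsilon^2/4$.
\end{remark}

\section{Honesty as the best-paid equilibrium}\label{sec:strong}

Under \eqref{eq:mechanism}, uninformative play can tie with honesty. Some ties
are unavoidable. Respondents who permute the labels of their answers behave
exactly like honest respondents with a permuted prior, so honesty cannot be
strictly better under both priors (Kong and Schoenebeck, 2018). We now remove
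all ties that involve a loss of information.

\begin{definition}[Recoding]
Respondent $i$'s answer is \emph{revealing} if $T_i=g_i(J_i)$ almost surely
for some measurable $g_i$. A strategy profile is a \emph{recoding of honesty}
if all answers are revealing and each $Z_{il}$ is almost surely a density of
the conditional law of $J_l$ given $T_i$.
\end{definition}

If $X_i$ is finite, then $g_i$ is onto, and a revealing answer is a
permutation of the type.

We measure disagreement between two distributions by the triangular
discrimination
\begin{equation}\label{eq:D}
 D(\alpha,\beta)=\int\frac{(\alpha-\beta)^2}{2(\alpha+\beta)}\in[0,1],
\end{equation}
computed from densities with respect to any dominating measure. Let
\begin{equation}\label{eq:I}
 I_i=\av_{k,l}\E\,D\bigl(p_{ki}(\cdot\mid T_k),\,p_{li}(\cdot\mid T_l)\bigr)
\end{equation}
be the expected honest disagreement about respondent $i$. For $n\ge4$, define
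\begin{equation}\label{eq:strong4}
 \boxed{\widetilde F_i=F_i+\av_{k,l}D(Z_{ki},Z_{li})
 -25\av_{\tau\not\ni i}|\Gamma_\tau|,}
\end{equation}
where the last average is over the triples that do not contain $i$. For $n=3$,
define
\begin{equation}\label{eq:strong3}
 \boxed{\widetilde F_1=F_1,\qquad \widetilde F_2=F_2,\qquad
 \widetilde F_3=F_3+D(Z_{13},Z_{23})-25|\Gamma_{123}|.}
\end{equation}
Let $R$ be the set of respondents who receive a disagreement bonus. Thus
$R=\{1,\dots,n\}$ for $n\ge4$, and $R=\{3\}$ for $n=3$.

\begin{theorem}[Ranking of all equilibria]\label{thm:strong}
Let $n\ge3$. The bounded mechanism $\widetilde F$ is IC on $\cP$ and strictly
IC on $\cP_*$. For every prior in $\cP$, every Bayesian equilibrium satisfies
\begin{equation}\label{eq:bound}
 \boxed{\sum_{i=1}^n\E[\widetilde F_i]\le nC+\sum_{i\in R}I_i,}
\end{equation}
and honesty attains this bound.

Suppose that the prior is in $\cP_*$. If $n=3$, suppose also that distinct
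types of respondent $1$ have distinct beliefs about $T_3$, and likewise for
respondent $2$. Then every equilibrium that attains the bound is a recoding of
honesty.
\end{theorem}

The proof, in Appendix~\ref{app:strong}, has to deal with the fact that
equilibrium predictions need not be true beliefs. If they were,
\eqref{eq:bound} would follow because garbling an answer reduces disagreement
about it. But the penalty distorts predictions, and distorted predictions may
disagree more. We show that the distortion is at most eight times the expected
value of $|\Gamma|$, whatever the prior and the answer spaces. The charge
$25|\Gamma|$ therefore takes back more than the distortion can earn. This
charge is never paid by the respondents whose predictions it controls, so it
leaves their first-order conditions unchanged.

\begin{remark}
Lemma~\ref{lem:garbling} also shows that the bonus rewards information. On
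$\cP_*$, the quantity $I_i$ strictly decreases when $T_i$ is replaced by a
garbling from which it cannot be recovered, with the other types held fixed.
\end{remark}

\subsection{Exchangeable respondents with one prediction each}

Suppose that all $(X_i,\lambda_i)$ coincide, $\rho$ is symmetric, and
$Z_{il}=Z_i$ for all $l$. Let $s_i=S(Z_i,J_3)$ for $i=1,2$, and
$s_i=S(Z_i,J_1)$ for $i\ge3$. Let $b_1=s_2$, $b_2=\sum_{i\ne2}s_i$, and
$b_i=0$ for $i\ge3$. Define
\begin{equation}\label{eq:single}
 F_i^\circ=C+s_i-b_i-\av_{k,l}\Gamma_{ikl}^2
 +\one_{\{i=3\}}\Bigl[D(Z_1,Z_2)-25\sum_\tau|\Gamma_\tau|\Bigr].
\end{equation}

\begin{proposition}\label{prop:single}
Let $n\ge3$. On the exchangeable priors in $\cP_*$, the mechanism
\eqref{eq:single} is strictly IC. Every equilibrium has expected total payment
at most the honest value $nC+I_3$, and strictly less unless all answers are
revealing.
\end{proposition}

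This is also proved in Appendix~\ref{app:strong}.

\section{Two respondents and pairwise mechanisms}\label{sec:two}

For exchangeable respondents with one prediction each, call a mechanism
{\bf pairwise} if
\[
 F_i=\frac1{n-1}\sum_{l\ne i}f_{il}(J_i,Z_i;J_l,Z_l).
\]
All two-respondent mechanisms have this form, as do the $n$-respondent
mechanisms of Cvitani\'c et al.\ (2026).

\subsection{Impossibility for a continuum of answers}

Let all answers lie in $[0,1]$, with Lebesgue reference measure. Let
predictions be continuous positive densities, with the supremum norm. Call a
payment function {\bf regular} if it is bounded, measurable in the answers,
and continuous in the predictions. The payments of Sections~\ref{sec:main}
and~\ref{sec:strong} are regular.

\begin{theorem}[Indifference among all answers]\label{thm:two}
Let $n=2$. Suppose that a mechanism with regular payments is IC on the
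exchangeable priors in $\cP_*$ that have a smooth density. Then, under every
exchangeable prior with a continuous positive density,
\[
 \boxed{\text{every answer, submitted with the honest prediction, is a best
 response to honesty.}}
\]
For a pairwise mechanism with $n\ge3$ and regular $f_{il}$, the same
conclusion holds whenever the pair density is sufficiently close to $1$ in the
supremum norm.
\end{theorem}

The proof is in Appendix~\ref{app:two}. It modifies the prior near a false
answer $b$ to produce two families of priors. Answering $b$ is a lie in the
first family and the truth in the second, while the peer's report has almost
the same average distribution in both.

\subsection{The cost of lying with many answers}

The difficulty already appears with long finite lists of answers. For
$K\ge1$, let $\cP_K$ be the set of priors in $\cP$ with $\rho\ge1/K$ and
$P_{il}\le K$ for all $i\ne l$. The {\bf loss} from a report is the reduction
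in expected payment relative to the honest report, against honest peers.

\begin{theorem}[Incentives independent of the number of answers]\label{thm:margin}\

(i) For every $K$ there is $c(K)>0$, independent of $n$ and of the answer
spaces, with the following property. Under \eqref{eq:mechanism} and any prior
in $\cP_K$, the loss of type $t$ of respondent $i$ from any report with answer
$j$ is at least
\[
 \frac{c(K)}{n-1}\sum_{k\ne i}\bigl\|p_{ik}(\cdot\mid t)-p_{ik}(\cdot\mid j)\bigr\|_1^2 .
\]

(ii) Let $m\ge6$ be even and $n\ge2$. For every pairwise mechanism with $m$
answers and $f_{il}\in[0,1]$, there are a conditionally i.i.d.\ prior in
$\cP_*\cap\cP_{15}$ and types $t,j$ whose beliefs are at $L^1$ distance at
least $1/20$, such that type $t$ loses less than $8/m$ by answering $j$ and
predicting honestly.
\end{theorem}

See Appendix~\ref{app:margin} for the proof. The constant $c(K)$ obtained
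there is small, and we have not tried to optimize it.

\section{Conclusion}

A common prior ties together the first-order predictions of any three
respondents, even if they answer different questions and have different
expertise. This one restriction is enough to make honesty a strict equilibrium
with bounded payments and a single round of reports. It is also enough to make
every equilibrium that loses information pay strictly less in total. With two
respondents, strict incentives fail already for exchangeable real-valued
answers.

Some questions remain. Our ranking concerns the total payment, and we do not
know whether honesty can be each respondent's favorite equilibrium under all
non-exchangeable priors. For $n=3$, Theorem~\ref{thm:strong} treats one
respondent differently from the others and uses a stronger relevance
condition; we do not know whether either feature is needed. Finally, we have
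not characterized all IC mechanisms in this model, nor treated priors whose
densities vanish.

\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{0.5em}
Cvitani\'c, J., Prelec, D., Radas, S. and \v{S}iki\'c, H. (2026) Smooth truth serum mechanisms: two-player characterization, equilibrium non-domination, and information sensitivity. arXiv preprint, November 2026.\par
Gneiting, T. and Raftery, A. E. (2007) Strictly proper scoring rules, prediction, and estimation. \emph{Journal of the American Statistical Association} 102, 359--378.\par
Kolmogorov, A. N. (1936) Zur Theorie der Markoffschen Ketten. \emph{Mathematische Annalen} 112, 155--160.\par
Kong, Y. and Schoenebeck, G. (2018) Equilibrium selection in information elicitation without verification via information monotonicity. In \emph{Proceedings of ITCS 2018}, 13:1--13:20. arXiv:1603.07751.\par
Kong, Y., Schoenebeck, G., Tao, B. and Yu, F.-Y. (2020) Information elicitation mechanisms for statistical estimation. In \emph{Proceedings of AAAI 2020}.\par
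Miller, N., Resnick, P. and Zeckhauser, R. (2005) Eliciting informative feedback: the peer-prediction method. \emph{Management Science} 51, 1359--1373.\par
Prelec, D. (2004) A Bayesian truth serum for subjective data. \emph{Science} 306, 462--466.\par
Prelec, D. (2021) Bilateral Bayesian truth serum: the $n\times m$ signals case. SSRN 3908446.\par
Radanovic, G. and Faltings, B. (2013) A robust Bayesian truth serum for non-binary signals. In \emph{Proceedings of AAAI 2013}, 833--839.\par
Radanovic, G. and Faltings, B. (2014) Incentives for truthful information elicitation of continuous signals. In \emph{Proceedings of AAAI 2014}, 770--776.\par
Richardson, A. and Faltings, B. (2024) Peer neighborhood mechanisms: a framework for mechanism generalization. In \emph{Proceedings of AAAI 2024}.\par
Rodrigues-Neto, J. A. (2009) From posteriors to priors via cycles. \emph{Journal of Economic Theory} 144, 876--883.\par
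Schoenebeck, G. and Yu, F.-Y. (2023) Two strongly truthful mechanisms for three heterogeneous agents answering one question. \emph{ACM Transactions on Economics and Computation} 10(4), Article 14.\par
Song, J., Rolandi, T., Novocky, A., Biffis, E. and Knottenbelt, W. (2026) Manipulation-resistant oracles via continuous peer prediction. arXiv:2610.35888.\par
Witkowski, J. and Parkes, D. C. (2012) A robust Bayesian truth serum for small populations. In \emph{Proceedings of AAAI 2012}, 1492--1498.\par
Zhang, P. and Chen, Y. (2014) Elicitability and knowledge-free elicitation with peer prediction. In \emph{Proceedings of AAMAS 2014}, 245--252.\par
\endgroup

\appendix
\section{Proofs}

Since $\rho>0$, the joint law of any of the variables $\xi_i$ has the same
null sets as the product of their marginal laws. Also, for every $t$, the law
of $(T_k,T_l)$ given $T_i=t$ is equivalent to $\lambda_k\otimes\lambda_l$. We
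use both facts without further mention. We also use the following observation,
obtained by integrating out one variable: for probability densities $u,u'$ on
$X_k$ and $v,v'$ on $X_l$,
\begin{equation}\label{eq:ratio}
 u(x)v'(y)=u'(x)v(y)\ \text{ for a.e.\ }(x,y)
 \quad\Longrightarrow\quad u=u'\text{ and }v=v'\text{ a.e.}
\end{equation}

\subsection{Proofs of Section~\ref{sec:main}}\label{app:main}

\begin{lemma}\label{lem:elementary}
(i) We have $-\log2\le S\le1$. For positive densities $p,z$ on $X_l$,
\[
 \int\bigl[S(p,x)-S(z,x)\bigr]p(x)\,d\lambda_l(x)
 \ge\frac12\int(\widehat p-\widehat z)^2\,d\lambda_l .
\]
(ii) We have $|\Gamma_{ikl}|\le1$. As a function of the six numbers
$\widehat a$, the discrepancy $\Gamma_{ikl}$ is affine in each, with slope at
most $1$ in absolute value.
\end{lemma}

\begin{proof}
(i) The integrand in \eqref{eq:score} lies between $-\log(1+z)$ and $0$, and
$\int\log(1+z)\,d\lambda_l\le\log2$ by Jensen's inequality. The expected score
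under $p$ is $\int[(1+p)\widehat z+\log(1-\widehat z)]\,d\lambda_l$. The
function $v\mapsto(1+p)v+\log(1-v)$ on $(0,1)$ has derivative zero at
$v=\widehat p$ and second derivative at most $-1$.

(ii) Since $1/(1+a)=1-\widehat a$, we can write
$\Gamma_{ikl}=\widehat a_{ik}A-(1-\widehat a_{ik})B$, where $A,B$ do not
depend on $a_{ik}$, and $0\le A\le1-\widehat a_{il}$,
$0\le B\le\widehat a_{il}$. Thus $|\Gamma_{ikl}|\le1$ and the slope is
$A+B\le1$. The other five variables are symmetric to this one, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $F_i$ follow from Lemma~\ref{lem:elementary}.

\textbf{Step 1: the discrepancy against honest peers.}
Let respondent $i$ answer $j$ and predict $(z_l)_{l\ne i}$. Let $k,l$ be
honest, with types $x,y$. By \eqref{eq:belief}, the numerator of
$\Gamma_{ikl}$ is
\begin{equation}\label{eq:key}
\begin{aligned}
 &z_k(x)\,p_{kl}(y\mid x)\,p_{li}(j\mid y)
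  -z_l(y)\,p_{lk}(x\mid y)\,p_{ki}(j\mid x)\\
 &\qquad=\frac{P_{kl}(x,y)\,\pi_i(j)}{\pi_k(x)\,\pi_l(y)}
 \bigl[z_k(x)\,p_{il}(y\mid j)-z_l(y)\,p_{ik}(x\mid j)\bigr].
\end{aligned}
\end{equation}
In particular, $\Gamma_{ikl}=0$ at every honest profile.

\textbf{Step 2: IC and strictness.}
The term $S(Z_{kl},J_l)$ does not involve $i$'s report. Hence the loss of type
$t$ is at least
\begin{equation}\label{eq:loss}
 \av_{k,l}\Bigl[\frac12\int\bigl(\widehat z_l-\widehat p_{il}(\cdot\mid t)\bigr)^2d\lambda_l
 +\E\bigl[\Gamma_{ikl}^2\mid T_i=t\bigr]\Bigr]\ge0 .
\end{equation}
This proves IC. If the loss is zero, the first term gives
$z_l=p_{il}(\cdot\mid t)$ a.e.\ for every $l$. The second term, together with
\eqref{eq:key} and \eqref{eq:ratio}, gives $z_l=p_{il}(\cdot\mid j)$ a.e.\ for
every $l$. On $\cP_*$ this forces $j=t$.

\textbf{Step 3: END.}
In $\sum_iF_i$, the score terms of the ordered triple $(i,k,l)$ cancel those
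of $(k,i,l)$. Therefore
\begin{equation}\label{eq:sum}
 \sum_iF_i=nC-n\av_\tau|\Gamma_\tau|^2 ,
\end{equation}
where the average is over all triples. This is at most $nC$, with equality
under honesty by Step~1. END follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Let $t,t'$ be the two types of respondent $i$, and let $\mu,\mu'$ be their
conditional laws of $T_{-i}$. Let $\bar\mu$ be the law of $T_{-i}$ given
$T_i\in\{t,t'\}$. Define a prior $\rho_\eta$ by replacing $\mu$ and $\mu'$
with $\bar\mu+\eta(\mu-\bar\mu)$ and $\bar\mu+\eta(\mu'-\bar\mu)$. Then
$\rho_1=\rho$, and $\rho_\eta\in\cP$ for $\eta$ near zero. The replacement
preserves the law of $T_{-i}$. It also preserves each $P_{il}$, since $\mu$
and $\mu'$ have the same marginals. So no honest report depends on $\eta$.

Let $\Delta(T_{-i})$ be the payment for the honest report of $t$ minus that
for the honest report of $t'$, against honest peers. IC for both types at
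$\eta=0$ gives $\E_{\bar\mu}\Delta=0$. IC for type $t$ then reads
$\eta\,\E_\mu\Delta\ge0$ for both signs of $\eta$. Hence $\E_\mu\Delta=0$, and
similarly $\E_{\mu'}\Delta=0$.
\end{proof}

\subsection{Auxiliary lemmas for Section~\ref{sec:strong}}

Fix a prior in $\cP$ and a strategy profile. Let $q_{il}$ be the conditional
law of $J_l$ given $T_i$, which is also its law given $\xi_i$. It need not
have a density. We identify $Z_{il}$ with the measure $Z_{il}\,d\lambda_l$.

\begin{lemma}[Accuracy of best responses]\label{lem:accuracy}
Suppose that respondent $i$ is paid $F_i$ plus a bounded term that does not
involve her report, and that she plays a best response. Then, for each
$l\ne i$, almost surely,
\[
 \|q_{il}-Z_{il}\|_1\le8\gamma,\qquad
 \gamma:=\frac1{n-2}\sum_{k\ne i,l}\E\bigl[|\Gamma_{ikl}|\bigm|\xi_i\bigr].
\]
\end{lemma}

\begin{proof}
Fix $\xi_i$ at which the report is optimal. Write $z=Z_{il}$ and
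$\mu=q_{il}-z\lambda_l$. The sets $E_N=\{1/N\le z\le N\}$ increase to all of
$X_l$. Let $\phi$ be bounded and measurable, vanish outside $E_N$, and satisfy
$\int\phi\,(1+z)^2d\lambda_l=0$. For small $|h|$,
\[
 z_h=z+h\phi\,(1+z)^2
\]
is an admissible prediction. The derivative of $\widehat z_h$ in $h$ is
uniformly bounded and equals $\phi$ at $h=0$, so we may differentiate under
integrals. From \eqref{eq:score},
\[
 \frac{d}{dh}\Big|_{h=0}S(z_h,x)=\phi(x)-\int z\phi\,d\lambda_l ,
\]
whose expectation under $q_{il}$ is $\int\phi\,d\mu$. By
Lemma~\ref{lem:elementary}(ii), the derivative of $\Gamma_{ikl}^2$ at $h=0$ is
at most $2|\Gamma_{ikl}|\sup|\phi|$ in absolute value.

For each $k\ne i,l$, the prediction $Z_{il}$ enters the average in
\eqref{eq:mechanism} through one score term and two penalty terms, those of
the ordered pairs $(k,l)$ and $(l,k)$. The first-order condition thus gives
\begin{equation}\label{eq:foc}
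 \Bigl|\int\phi\,d\mu\Bigr|\le4\gamma\sup|\phi| .
\end{equation}

Now let $\psi$ be any measurable function with $|\psi|\le1$. For large $N$,
let $c_N\in[-1,1]$ be its mean on $E_N$ with respect to $(1+z)^2\lambda_l$.
Apply \eqref{eq:foc} to $\phi=(\psi-c_N)\one_{E_N}$ to obtain
\[
 \Bigl|\int_{E_N}\psi\,d\mu-c_N\,\mu(E_N)\Bigr|\le8\gamma .
\]
As $N\to\infty$, $\mu(E_N)\to\mu(X_l)=0$. Hence
$|\int\psi\,d\mu|\le8\gamma$, which proves the claim.
\end{proof}

Let $Y$ be obtained from $T_i$ through a Markov kernel $\theta$ into a
standard Borel space. Define $I_i(Y)$ as in \eqref{eq:I}, with both beliefs
replaced by their images under $\theta$. In particular,
$I_i(J_i)=\av_{k,l}\E\,D(q_{ki},q_{li})$.

\begin{lemma}[Strict decrease under garbling]\label{lem:garbling}
We have $I_i(Y)\le I_i$. If the prior is in $\cP_*$ and equality holds, then
$T_i$ is almost surely a measurable function of $Y$.
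\end{lemma}

\begin{proof}
Fix $k,l$ and types $x\in X_k$, $y\in X_l$. Put $\alpha=p_{ki}(\cdot\mid x)$,
$\beta=p_{li}(\cdot\mid y)$, and $U_{xy}=(\alpha-\beta)/(\alpha+\beta)$. Let
$\E'$ refer to the law under which $T_i$ has density $(\alpha+\beta)/2$ and
$Y$ is drawn by $\theta$. The images $\alpha\theta$ and $\beta\theta$ have
densities $1\pm\E'[U_{xy}(T_i)\mid Y]$ with respect to their average. Hence
\[
 D(\alpha,\beta)-D(\alpha\theta,\beta\theta)
 =\E'\bigl[U_{xy}(T_i)^2\bigr]-\E'\bigl[\E'[U_{xy}(T_i)\mid Y]^2\bigr]\ge0 .
\]
This proves the inequality.

Suppose that $I_i(Y)=I_i$. Then, for every $k,l$ and almost every $(x,y)$, the
variable $U_{xy}(T_i)$ is almost surely a function of $Y$. This holds under
the true law of $(T_i,Y)$ as well, since it is equivalent to the law used for
$\E'$. Let $T_i'$ be a conditionally independent copy of $T_i$ given $Y$,
under the true law. By Fubini's theorem, almost surely
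$U_{xy}(T_i)=U_{xy}(T_i')$ for almost every $(x,y)$. The value $U_{xy}(t)$
determines
\[
 \frac{\alpha(t)}{\beta(t)}
 =\frac{p_{ik}(x\mid t)}{p_{il}(y\mid t)}\cdot\frac{\pi_l(y)}{\pi_k(x)} .
\]
By \eqref{eq:ratio}, the types $T_i$ and $T_i'$ therefore have the same belief
about every peer. Relevance gives $T_i=T_i'$ almost surely. So the conditional
law of $T_i$ given $Y$ is almost surely a point mass.
\end{proof}

\begin{lemma}[Revelation passes around a triangle]\label{lem:transfer}
Suppose that $\Gamma_{ikl}=0$ and $Z_{il}=q_{il}$ almost surely, that $J_l$ is
revealing, and that distinct types of $i$ have distinct beliefs about $T_l$.
Then $J_i$ is revealing.
\end{lemma}

\begin{proof}
The equation $\Gamma_{ikl}=0$ reads
\[
 \frac{Z_{il}(J_l)}{Z_{ik}(J_k)}
 =\frac{Z_{kl}(J_l)\,Z_{li}(J_i)}{Z_{lk}(J_k)\,Z_{ki}(J_i)} .
\]
It holds almost surely under the product of the laws of $\xi_i,\xi_k,\xi_l$,
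and its right side depends on $\xi_i$ only through $J_i$. Let $\xi_i'$ be a
conditionally independent copy of $\xi_i$ given $J_i$, with type $T_i'$ and
predictions $Z'$. Then, almost surely,
\[
 \frac{Z_{il}(J_l)}{Z'_{il}(J_l)}=\frac{Z_{ik}(J_k)}{Z'_{ik}(J_k)}
 \quad\text{for almost every }(\xi_k,\xi_l)\text{ under the product law}.
\]
So $Z_{il}/Z'_{il}$ is constant almost everywhere for the law of $J_l$. That
law is equivalent to $\lambda_l$, because $q_{il}$ has the positive density
$Z_{il}$. The constant is therefore $1$.

Thus $T_i$ and $T_i'$ have the same belief about $J_l$, and hence about
$T_l=g_l(J_l)$. It follows that $T_i=T_i'$ almost surely, so $J_i$ is
revealing.
\end{proof}

\subsection{Proofs of Section~\ref{sec:strong}}\label{app:strong}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
\textbf{Step 1: incentives and honest payments.}
The terms added to $F_i$ do not involve $i$'s report, with one exception: the
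charge $25|\Gamma_{123}|$ on respondent $3$ when $n=3$. This charge is
nonnegative and vanishes under honesty. So IC and strict IC follow from
Theorem~\ref{thm:main}, and the honest total is $nC+\sum_{i\in R}I_i$.

\textbf{Step 2: the bound.}
Fix an equilibrium, and let $\bar\gamma=\av_\tau\E|\Gamma_\tau|$. The partial
derivative of $(\alpha-\beta)^2/(2(\alpha+\beta))$ in $\alpha$ is $u-u^2/2$,
where $u=(\alpha-\beta)/(\alpha+\beta)\in[-1,1]$. It is at most $3/2$ in
absolute value, and so is the derivative in $\beta$. Hence
\begin{equation}\label{eq:lipschitz}
 D(Z_{ki},Z_{li})\le D(q_{ki},q_{li})
 +\tfrac32\bigl(\|Z_{ki}-q_{ki}\|_1+\|Z_{li}-q_{li}\|_1\bigr).
\end{equation}
Lemma~\ref{lem:accuracy} applies to all respondents if $n\ge4$, and to
respondents $1$ and $2$ if $n=3$. So it applies to every prediction that
enters a bonus. Take expectations in \eqref{eq:lipschitz}, average over
$(k,l)$, and sum over $i\in R$. All triples receive equal weight, and we get
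\[
 \sum_{i\in R}\av_{k,l}\E\,D(Z_{ki},Z_{li})
 \le\sum_{i\in R}I_i(J_i)+24|R|\bar\gamma .
\]
The expected charges add up to $25|R|\bar\gamma$. With \eqref{eq:sum}, this
yields
\begin{equation}\label{eq:sharp}
 \sum_i\E[\widetilde F_i]\le nC+\sum_{i\in R}I_i(J_i)-|R|\bar\gamma .
\end{equation}
Lemma~\ref{lem:garbling} now gives \eqref{eq:bound}.

\textbf{Step 3: equality.}
Equality in \eqref{eq:bound} forces $\bar\gamma=0$ and $I_i(J_i)=I_i$ for all
$i\in R$. By Lemma~\ref{lem:garbling}, $J_i$ is revealing for $i\in R$. By
Lemma~\ref{lem:accuracy}, $Z_{il}=q_{il}$ for each respondent $i$ to whom that
lemma applies. This completes the proof for $n\ge4$.

Let $n=3$. Since $J_3$ is revealing, Lemma~\ref{lem:transfer} shows that $J_1$
and $J_2$ are revealing. It remains to check the predictions of respondent
$3$. Each answer is correctly predicted by respondent $1$ or $2$, so its law
is equivalent to the reference measure. The answers therefore have a positive
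joint density, with marginals that we denote by $\pi_i'$ and $P'_{il}$.
Because $J_i$ is revealing, $q_{il}$ is also the law of $J_l$ given $J_i$, and
has density $P'_{il}(J_i,\cdot)/\pi'_i(J_i)$. Substitute this for $Z_{il}$,
$i=1,2$, in $\Gamma_{123}=0$. We find that, almost surely,
\[
 Z_{31}(x)\,P'_{32}(J_3,y)=Z_{32}(y)\,P'_{31}(J_3,x)
 \quad\text{for a.e.\ }(x,y).
\]
Dividing by $\pi_3'(J_3)$ and using \eqref{eq:ratio}, we obtain
$Z_{31}=q_{31}$ and $Z_{32}=q_{32}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
The term $b_i$ does not involve $i$'s report, and $\sum_i(s_i-b_i)=0$. As in
\eqref{eq:loss}, the loss of type $t$ from a report $(j,z)$ is nonnegative. It
is zero only if $z$ is the honest prediction of both $t$ and $j$. This proves
strict IC. By exchangeability, the honest total is $nC+I_3$.

Fix an equilibrium and $i\ne3$, and let $l$ be the respondent whose answer
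enters $s_i$. Perturb $Z_i$ as in Lemma~\ref{lem:accuracy}. The score now has
weight one, and $Z_i$ enters each discrepancy of respondent $i$ through two of
its six arguments. So \eqref{eq:foc} holds with
$\gamma=\sum_\tau\E[|\Gamma_\tau|\mid\xi_i]$, and the rest of that proof gives
$\|q_{il}-Z_i\|_1\le8\gamma$. By \eqref{eq:lipschitz} and exchangeability,
\[
 \sum_i\E[F_i^\circ]\le nC+I_3(J_3)-\sum_\tau\E|\Gamma_\tau|\le nC+I_3 .
\]
Under equality, all discrepancies vanish and $J_3$ is revealing.
Lemma~\ref{lem:transfer} with $l=3$ shows that $J_1$ and $J_2$ are revealing.
With $l=1$, it shows the same for $J_i$, $i\ge4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

\begin{proof}
Let $n=2$, and let $f$ be the payment function of one respondent. By a
\emph{kernel} we mean a continuous, symmetric, positive function $A$ on
$[0,1]^2$. It defines a prior after normalization. Let $A_x$ be the row
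$A(x,\cdot)$ normalized to a density.

\textbf{Step 1: IC holds for all kernels.}
Every kernel is a uniform limit of kernels of the form
$w(x,y)+\eta e^{(1+x)(1+y)}$, with $w$ a symmetric polynomial and $\eta>0$.
These are smooth. They are stochastically relevant, because exponentials with
distinct nonzero rates are linearly independent modulo polynomials. The IC
inequalities pass to the limit by regularity and bounded convergence.

Fix a kernel $P$ and answers $a\ne b$. Put $z=P_a$, and define
\[
 \Delta(x,u)=z(x)\bigl[f(a,z;x,u)-f(b,z;x,u)\bigr],\qquad
 M(A)=\int_0^1\Delta(x,A_x)\,dx .
\]
Let $H=\sup|\Delta|<\infty$. IC for types $a$ and $b$ gives
\begin{equation}\label{eq:signs}
 A_a=z\ \Longrightarrow\ M(A)\ge0,\qquad\qquad
 A_b=z\ \Longrightarrow\ M(A)\le0 .
\end{equation}
The loss of type $a$ from the report $(b,z)$ under $P$ is $M(P)\ge0$. We must
show that $M(P)\le0$.

\textbf{Step 2: changing the prior near $b$.}
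Let $0<\delta<|a-b|$. Choose a continuous $\sigma:[0,1]\to[0,1]$ with
$\sigma(b)=1$ and $\sigma(x)=0$ for $|x-b|\ge\delta$. Put $r(x)=P(b,x)/z(x)$.
For $c>0$, let $u_{x,c}$ be the density proportional to
\[
 y\mapsto P(x,y)\,\bigl(c/r(x)\bigr)^{\sigma(y)} .
\]
Given a continuous function $\beta>0$ on $[0,1]$, let $g=\log(\beta/r)$ and
define the kernel
\[
 A^\beta(x,y)=P(x,y)\exp\bigl\{\sigma(y)g(x)+\sigma(x)g(y)-\sigma(x)\sigma(y)g(b)\bigr\}.
\]
Direct substitution gives
\[
 A^\beta_x=u_{x,\beta(x)}\quad\text{for }|x-b|\ge\delta,\qquad\qquad
 A^\beta(b,y)=\beta(y)z(y).
\]
Thus $A^\beta_a=z$ if $\beta(a)=r(a)$, and $A^\beta_b=z$ if $\beta$ is
constant.

Let $\beta$ now be a step function with values in $[\min r,\max r]$, and put
\[
 \Phi(\beta)=\int_0^1\Delta(x,u_{x,\beta(x)})\,dx .
\]
Outside a set of measure $\delta$, $\beta$ agrees with a continuous function
that has values in the same interval and equals $r(a)$ at $a$. For the
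corresponding kernel, the integrands of $M$ and $\Phi(\beta)$ agree outside a
set of measure $3\delta$. For a constant $\beta$, we can compare directly with
$A^\beta$. By \eqref{eq:signs},
\begin{equation}\label{eq:Phi}
 \Phi(\beta)\ge-6H\delta\ \text{ for every such }\beta,\qquad
 \Phi(\beta)\le6H\delta\ \text{ for constant }\beta .
\end{equation}

\textbf{Step 3: cyclic shifts.}
Split $[0,1]$ into $L$ equal intervals indexed by $s\in\mathbb Z/L\mathbb Z$.
Let $c_s$ be the value of $r$ at the left endpoint of interval $s$. For
$h\in\mathbb Z/L\mathbb Z$, let $\beta_h$ equal $c_{s+h}$ on interval $s$. At
every $x$, the list $(\beta_h(x))_h$ is a rearrangement of $(c_s)_s$. Hence
\[
 \sum_h\Phi(\beta_h)=\sum_s\Phi(c_s),
\]
and \eqref{eq:Phi} gives $\Phi(\beta_0)\le12HL\delta$. Take $\delta=L^{-2}$
and let $L\to\infty$. Then $\beta_0/r\to1$ uniformly, so
$u_{x,\beta_0(x)}\to P_x$ in the supremum norm for every $x$. By bounded
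convergence, $\Phi(\beta_0)\to M(P)$. Thus $M(P)\le0$.

\textbf{Step 4: pairwise mechanisms.}
Against honest exchangeable peers, respondent $i$ has the same expected
payments as in the two-respondent mechanism $f=(n-1)^{-1}\sum_{l\ne i}f_{il}$.
If $P$ is close to $1$, then $r$ is close to $1$, and so is every kernel used
in Steps~1--3. It remains to see that such a kernel $A$, once normalized, is
the pair marginal of a positive exchangeable density. Let $\pi$ be its
marginal, and put $e(x,y)=A(x,y)/(\pi(x)\pi(y))-1$. Since
$\int e(x,y)\pi(y)\,dy=0$, the density
\[
 \prod_i\pi(t_i)\Bigl(1+\sum_{i<l}e(t_i,t_l)\Bigr)
\]
has pair marginal $A$. It is positive when $\binom n2\sup|e|<1$, and smooth
when $A$ is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:margin}}\label{app:margin}

\begin{proof}
\textbf{Part (i).}
On $\cP_K$, all $\pi_i$ and $P_{il}$ lie in $[1/K,K]$, all beliefs are at most
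$K^2$, and the density of $(T_k,T_l)$ given $T_i=t$ is at least $K^{-2}$. Let
the report have answer $j$ and predictions $(z_l)$, and put
$d_l=\widehat z_l-\widehat p_{il}(\cdot\mid t)$. Let $\Gamma^0_{ikl}$ be the
discrepancy when the answer is $j$ and the predictions are those of type $t$.
Write $\|\cdot\|_2$ for the norm of $L^2(\lambda_k\otimes\lambda_l)$. By
Lemma~\ref{lem:elementary}(ii),
\[
 \|\Gamma^0_{ikl}\|_2\le\|\Gamma_{ikl}\|_2+\|d_k\|_2+\|d_l\|_2 .
\]
By \eqref{eq:loss}, the loss is therefore at least
\[
 \av_{k,l}\Bigl[\tfrac14\|d_k\|_2^2+\tfrac14\|d_l\|_2^2
 +K^{-2}\|\Gamma_{ikl}\|_2^2\Bigr]
 \ge\frac1{12K^2}\av_{k,l}\|\Gamma^0_{ikl}\|_2^2 .
\]
By \eqref{eq:key},
\[
 |\Gamma^0_{ikl}(x,y)|\ge
 \frac{\bigl|p_{ik}(x\mid t)p_{il}(y\mid j)-p_{il}(y\mid t)p_{ik}(x\mid j)\bigr|}
 {K^4(1+K^2)^6}.
\]
The integral of the numerator over $y$ is at least
$|p_{ik}(x\mid t)-p_{ik}(x\mid j)|$. Since the $L^2$ norm dominates the $L^1$
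norm, the claim holds with $c(K)=\bigl(12K^{10}(1+K^2)^{12}\bigr)^{-1}$.

\textbf{Part (ii).}
Write the answer set as $B_1\cup B_2\cup\{a,b\}$, with $|B_1|=|B_2|=s\ge2$.
Let $w$ be a vector that vanishes at $a$ and $b$ and takes distinct values in
$[1,2]$ elsewhere. Let $(v_1,v_2,v_3,v_4)$ denote the vector with these values
on $B_1,B_2,a,b$, respectively, and write $[v]=vv^{\mathsf T}$. Define
\begin{align*}
 A^1&=[w]+[1,1,1,1]+[1,0,1,1]+[0,1,1,2]+4[0,0,1,1]+[0,0,1,0],\\
 A^2&=[w]+[1,1,1,1]+[1,0,2,2]+[0,1,2,1]+2[0,0,1,2]+[0,0,1,1].
\end{align*}
Let $A^3$ and $A^4$ be obtained from $A^1$ and $A^2$ by interchanging $a$ and
$b$.

Each matrix is proportional to the pair marginal of a conditionally i.i.d.\
prior. To obtain it, choose a term $c[v]$ with probability proportional to
$c(\sum_xv_x)^2$, and draw all types independently with probabilities
proportional to $v$. All matrix entries lie in $[1,15]$. So the pair density
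is at most $15$, and the uniform term has probability at least $1/15$. The
four priors thus belong to $\cP_{15}$.

The rows of $a$ and $b$ are
\[
\begin{array}{c|cc}
 &\text{row }a&\text{row }b\\ \hline
 A^1&(2,2,8,8)&(2,3,8,10)\\
 A^2&(3,3,12,12)&(3,2,12,15).
\end{array}
\]
These rows are constant on $B_1$, and the other rows are not. Two rows from
the same block agree at $a$ and differ elsewhere. Two rows from different
blocks have different ratios of their entries at $a$ and $b$. Finally, type
$a$ gives equal probabilities to $B_1$ and $B_2$, while for type $b$ they
differ by at least $s/(5s+27)>1/20$. So all four priors are stochastically
relevant, and the beliefs of $a$ and $b$ are at $L^1$ distance at least
$1/20$.

Let $z=(1,1,4,4)/(m+6)$, viewed as a probability vector. It is the belief of
type $a$ under $A^1$ and $A^2$, and of type $b$ under $A^3$ and $A^4$. Put
$f=(n-1)^{-1}\sum_{l\ne1}f_{1l}$ and
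\[
 M^h=\sum_xz_x\bigl[f(a,z;x,A^h_x)-f(b,z;x,A^h_x)\bigr],\qquad h=1,\dots,4,
\]
where $A^h_x$ is the normalized row. The losses of these types from giving the
other of the two answers are $M^1$, $M^2$, $-M^3$ and $-M^4$.

The four matrices agree on $(B_1\cup B_2)^2$. The table then shows that
$A^1_x=A^3_x$ and $A^2_x=A^4_x$ for $x\in B_1$, while $A^1_x=A^4_x$ and
$A^2_x=A^3_x$ for $x\in B_2$. Only $x\in\{a,b\}$ contributes to the sum of the
four losses, so
\[
 M^1+M^2-M^3-M^4\le4(z_a+z_b)=\frac{32}{m+6}.
\]
At least one of the losses is therefore less than $8/m$.
\end{proof}

\end{document}
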